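\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{An elementary construction of a simple equivalence relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen proved that there is an ergodic discrete probability-measure-preserving equivalence relation in which no proper ergodic subequivalence relation is normal or of finite index. We give a short, self-contained proof, using a Bernoulli shift over $\SL_5(\Q)$. Property (T) is not used, and the rigidity that is needed is proved directly.
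\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\cR$ is an ergodic measure-preserving Borel equivalence relation with countable classes on a standard probability space $(X,\mu)$, and null sets are ignored. Let $\cS\le\cR$ be a Borel subequivalence relation. It is {\bf proper} if $\cS\ne\cR$, and {\bf ergodic} if every Borel union of $\cS$-classes is null or conull.

By \cite[Lemma 1.1]{FSZ89} there are Borel maps $\phi_j:X\to X$, indexed by $J=\{1,\dots,n\}$ or $J=\{1,2,\dots\}$, such that the points $\phi_j(x)$ represent each $\cS$-class inside the $\cR$-class of $x$ exactly once. These are {\bf choice functions}, and $|J|$ is the {\bf index} of $\cS$. The relation $\cS$ is {\bf normal} if there are choice functions that {\bf respect} $\cS$, meaning that $x\,\cS\,y$ implies $\phi_j(x)\,\cS\,\phi_j(y)$ for all $j$. This is one of the equivalent forms of normality in \cite[Theorem 2.2]{FSZ89}.

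The main theorem of Bowen's paper \cite[Theorem 1.1]{Bo17} asserts the existence of a relation $\cR$ as in the following statement.

\begin{thm}\label{thm:main}
Let $G=\SL_5(\Q)$ act by the shift on $X=\R^G$, equipped with the product $\mu$ of standard Gaussian measures. The orbit-equivalence relation $\cR$ is discrete, measure-preserving and ergodic. It has no proper ergodic normal subequivalence relation and no proper ergodic finite-index subequivalence relation.
\end{thm}

Bowen's proof rests on two deep results: the existence of infinite simple groups with property (T) \cite{CR06,Gr87}, and Popa's Cocycle Superrigidity Theorem \cite{Po07}. He then treats normal subrelations by a Borel--Cantelli argument, and reduces finite-index subrelations to normal ones by means of a normal core and a compression. As he notes, the finite-index assertion had been obtained earlier from cocycle superrigidity by Vaes \cite{Va08}.

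The proof below needs neither of the two deep results. Besides the definitions above and basic measure theory, it quotes only two classical facts about matrices: $\SL_5(\Q)$ is simple, and Sanov's two matrices generate a free group.

The main step is to show that a continuous path of cocycles stays in one cohomology class (Proposition \ref{prop:path}). An elementary matrix $g$ commutes with a free group. This forces two nearby cocycles either to agree at $g$ on most of the space or to disagree at $g$ on most of it. Along a path, the intermediate value theorem excludes the second case. Row reduction then gives a uniform estimate on all of $G$ at once. Thus we avoid the usual procedure of untwisting a cocycle on a subgroup and extending the result along a chain of weakly normal subgroups. We also need no von Neumann algebras and no transversality inequality. Finally, both assertions of Theorem \ref{thm:main} follow by restricting to a single level set of the untwisting map.

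\begin{remark}
The superrigidity statement that we prove, Theorem \ref{thm:rigid}, is a special case of \cite[Corollary 1.2]{Po08}, and our contribution is the short route to it and to Theorem \ref{thm:main}. The plan of deforming a cocycle over $X\times X$ and then untwisting it by weak mixing is Popa's \cite{Po07}. So is the idea of replacing property (T) by the spectral gap of a commuting subgroup \cite{Po08}. The Gaussian rotation, and the formulation in terms of open cohomology classes, come from Furman's ergodic-theoretic account of the property (T) case \cite{Fu07}. The almost invariant sets in Proposition \ref{prop:path} are an idea of Gaboriau and Tucker-Drob \cite{GT16}, which was applied to cocycles of translation actions in \cite{GIT19}. Those papers use generators of the commuting subgroup where we use continuity. Lemma \ref{lem:close} is, up to the constant, Ioana's \cite[Lemma 2.1]{Io11}, which in turn follows Popa and Furman. For a recent general treatment of Popa's method see \cite[\S 6]{NV26}.
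\end{remark}

{\bf Organization:} \S\ref{sec:sub} encodes both kinds of subequivalence relation by cocycles. \S\ref{sec:group} collects what we need about $G$ and its shift. \S\ref{sec:paths} untwists cocycles, and \S\ref{sec:simple} deduces Theorem \ref{thm:main}.

\section{Subequivalence relations and cocycles}\label{sec:sub}

A {\bf cocycle} on $\cR$ is a Borel map $\sigma$ from $\cR$ to a group satisfying $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$. The next lemma is a standard property of the index cocycle of \cite{FSZ89}.

\begin{lem}\label{lem:index}
Let $\cS\le\cR$ be ergodic, and either normal or of finite index. Then $\cS=\sigma^{-1}(\Lambda_0)$ for some cocycle $\sigma$ from $\cR$ to a countable group $\Lambda$ and some subgroup $\Lambda_0\le\Lambda$ that is trivial or of finite index.
\end{lem}

\begin{proof}
Take choice functions $\phi_j$, respecting $\cS$ in the normal case. Let $j(x)$ be the index with $\phi_{j(x)}(x)\,\cS\,x$. By exchanging the values $\phi_1(x)$ and $\phi_{j(x)}(x)$ we arrange that $\phi_1(x)\,\cS\,x$. In the normal case $j(x)$ is constant on $\cS$-classes, so the new functions still respect $\cS$. Define a cocycle $\sigma:\cR\to\Sym(J)$ by
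$$\sigma(x,y)(j)=k \iff \phi_j(y)\,\cS\,\phi_k(x).$$
Then $\sigma(x,y)$ fixes $1$ if and only if $x\,\cS\,y$. If $J$ is finite, take $\Lambda=\Sym(J)$ and let $\Lambda_0$ be the stabilizer of $1$.

In the normal case $\sigma$ is trivial on $\cS$, so $\cS=\sigma^{-1}(e)$. The map $x\mapsto\sigma(x,\phi_k(x))$ is constant on $\cS$-classes, so by ergodicity it is a constant $\lambda_k$. If $x\,\cR\,y$ then $y\,\cS\,\phi_k(x)$ for some $k$, and so $\sigma(x,y)=\lambda_k$. Take $\Lambda=\langle\lambda_k:k\in J\rangle$ and $\Lambda_0=\{e\}$.
\end{proof}

\section{The group and its Bernoulli shift}\label{sec:group}

From now on $G$ and $(X,\mu)$ are as in Theorem \ref{thm:main}, with $(gx)(h)=x(g^{-1}h)$. For $i\ne j$ and $q\in\Q$, the {\bf elementary matrix} $e_{ij}(q)\in G$ is the identity matrix with an extra entry $q$ in position $(i,j)$. Let $T$ be the finite set of all matrices $e_{ij}(2)$. We use three facts.

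\begin{enumerate}
\item[(G1)] {\it $G$ is simple.} Indeed, $\operatorname{PSL}_n$ of any field is simple for $n\ge3$ \cite[Chapter XIII, \S 9]{La02}, and $G$ has trivial center. Being infinite and simple, $G$ has no proper finite-index subgroup.

\item[(G2)] {\it Every element of $G$ is a product of at most $28$ elementary matrices.} This is row reduction. In each of the first four columns, at most two row additions make the diagonal entry $1$ and four more clear the other entries. The last diagonal entry is then $1$, and four additions clear the last column.

\item[(G3)] {\it Every elementary matrix commutes with two elements $a,b\in T$ that freely generate a free group.} Given $e_{ij}(q)$, choose distinct $k,l\notin\{i,j\}$ and put $a=e_{kl}(2)$, $b=e_{lk}(2)$. These are copies of $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which are free generators by \cite{Sa47}.
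\end{enumerate}

The following is the familiar spectral gap of a Bernoulli shift, obtained from Kesten's bound for the free group \cite{Ke59}.

\begin{lem}\label{lem:gap}
Let $G$ act diagonally on $(Z,\nu)=(X,\mu)^k$, where $k\ge 1$. If $a,b\in G$ freely generate a free group $F$, then every Borel set $A\subset Z$ satisfies
$$\nu(A)(1-\nu(A))\le 2\nu(A\triangle a^{-1}A)+2\nu(A\triangle b^{-1}A).$$
In particular, the action of $G$ on $Z$ is ergodic.
\end{lem}

\begin{proof}
For $v\in F\setminus\{e\}$ let $v^-$ be the word obtained by deleting the first letter of the reduced word $v$. Each element of $F$ equals $v^-$ for at least three words $v$. So for $f\in\ell^2(F)$ the triangle inequality gives
$$\|af-f\|^2+\|bf-f\|^2=\sum_{v\ne e}|f(v^-)-f(v)|^2\ge(\sqrt3-1)^2\|f\|^2\ge\tfrac12\|f\|^2.$$

Write $Z=(\R^k)^G$ and choose an orthonormal basis $u_0=1,u_1,u_2,\dots$ for $L^2$ of the Gaussian measure on $\R^k$. The products $\prod_{h\in G}u_{n(h)}(z(h))$, with $n:G\to\{0,1,2,\dots\}$ finitely supported, form an orthonormal basis of $L^2(Z)$ that is permuted by $F$. The stabilizer in $F$ of a nonconstant basis vector preserves a nonempty finite subset of $G$. It is therefore finite, hence trivial. Thus the functions of mean zero form a direct sum of copies of $\ell^2(F)$, and the inequality above applies to $f=1_A-\nu(A)$.
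\end{proof}

\section{Paths of cocycles}\label{sec:paths}

In this section $\Lambda$ is a countable group and $(Z,\nu)=(X,\mu)^2$.

\begin{defn}
A {\bf cocycle} for the action on $Z$ is a Borel map $\alpha:G\times Z\to\Lambda$ with $\alpha(gh,z)=\alpha(g,hz)\alpha(h,z)$. Cocycles $\alpha$ and $\beta$ are {\bf cohomologous} if there is a Borel map $w:Z\to\Lambda$ with
$$w(gz)=\alpha(g,z)\,w(z)\,\beta(g,z)^{-1}.$$
This is an equivalence relation. The same terms apply to the action on $X$. For $g\in G$ define the pseudometric
$$d_g(\alpha,\beta)=\nu\{z:\alpha(g,z)\ne\beta(g,z)\}.$$
A family $(\alpha_t)_{t\in I}$ of cocycles, indexed by an interval, is a {\bf path} if it is continuous with respect to each $d_g$.
\end{defn}

\begin{lem}\label{lem:close}
If $d_g(\alpha,\beta)\le1/3$ for all $g\in G$, then $\alpha$ and $\beta$ are cohomologous.
\end{lem}

\begin{proof}
Let $G$ act on $Z\times\Lambda$ by $g(z,\lambda)=(gz,\alpha(g,z)\lambda\beta(g,z)^{-1})$. This action preserves the product of $\nu$ and counting measure. Each translate $\eta$ of the function $1_{Z\times\{e\}}$ satisfies
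$$\eta\ge0,\qquad \sum_{\lambda}\eta(z,\lambda)\le1\ \text{ for a.e. } z,\qquad \int\eta(z,e)\,d\nu(z)\ge\tfrac23.$$
These conditions pass to the closed convex hull of the translates in $L^2(Z\times\Lambda)$. Let $\eta$ be the element of least norm in that hull. It is unique, hence $G$-invariant.

For each $z$ there is at most one $\lambda$ with $\eta(z,\lambda)>1/2$. Call it $w(z)$ when it exists. The domain of $w$ is invariant, and has positive measure by the third condition, so it is conull. Invariance of $\eta$ gives $w(gz)=\alpha(g,z)w(z)\beta(g,z)^{-1}$.
\end{proof}

\begin{prop}\label{prop:path}
All cocycles on a path $(\alpha_t)_{t\in I}$ are cohomologous.
\end{prop}

\begin{proof}
Fix $s\in I$. Since $I$ is connected, it suffices to show that $\alpha_t$ is cohomologous to $\alpha_s$ for all $t$ near $s$. Put
$$D_t(g)=\{z:\alpha_t(g,z)\ne\alpha_s(g,z)\},\qquad \delta_t(g)=\nu(D_t(g)).$$
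For each $g$, the function $t\mapsto\delta_t(g)$ is continuous and vanishes at $s$. As $T$ is finite, $s$ has a connected neighborhood $U$ in $I$ such that $\delta_t(h)<1/1000$ for all $h\in T$ and $t\in U$.

\medskip
\noindent{\bf Claim}. If $g$ is an elementary matrix, then $\delta_t(g)<1/100$ for all $t\in U$.

\begin{proof}[Proof of Claim]
Take $a,b\in T$ as in (G3) and let $h\in\{a,b\}$. Because $gh=hg$, every cocycle $\alpha$ satisfies
$$\alpha(g,hz)=\alpha(h,gz)\,\alpha(g,z)\,\alpha(h,z)^{-1}.$$
If neither $z$ nor $gz$ lies in $D_t(h)$, the two outer factors on the right are the same for $\alpha_t$ as for $\alpha_s$. In that case $hz\in D_t(g)$ if and only if $z\in D_t(g)$. Hence $\nu(D_t(g)\triangle h^{-1}D_t(g))\le2\delta_t(h)$, and Lemma \ref{lem:gap} gives
$$\delta_t(g)(1-\delta_t(g))\le4\delta_t(a)+4\delta_t(b)<\tfrac{8}{1000}<\tfrac{1}{100}\cdot\tfrac{99}{100}.$$
So $\delta_t(g)$ never equals $1/100$ for $t\in U$. Since $\delta_s(g)=0$, the claim follows from the intermediate value theorem.
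\end{proof}

For arbitrary $g,h\in G$ the cocycle identity gives $D_t(gh)\subset D_t(h)\cup h^{-1}D_t(g)$, so $\delta_t(gh)\le\delta_t(g)+\delta_t(h)$. By (G2) and the claim, $\delta_t(g)\le28/100<1/3$ for all $g\in G$ and $t\in U$. Now apply Lemma \ref{lem:close}.
\end{proof}

\begin{thm}\label{thm:rigid}
For every cocycle $c:G\times X\to\Lambda$ there are a homomorphism $\rho:G\to\Lambda$ and a Borel map $\psi:X\to\Lambda$ such that $c(g,x)=\psi(gx)\rho(g)\psi(x)^{-1}$.
\end{thm}

\begin{proof}
Define $p_t:Z\to X$ by $p_t(x,y)=x\cos t+y\sin t$. This map is $G$-equivariant, and it sends $\nu$ to $\mu$ because the coordinates are independent standard Gaussians. So $\alpha_t(g,z)=c(g,p_t(z))$ is a cocycle.

These cocycles form a path. Indeed, $t\mapsto f\circ p_t\in L^1(\nu)$ is continuous when $f$ is bounded and continuous, and hence, by density, for every $f\in L^1(\mu)$. If $f_\lambda$ is the indicator of $\{x:c(g,x)=\lambda\}$, then
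$$2d_g(\alpha_t,\alpha_s)=\sum_\lambda\|f_\lambda\circ p_t-f_\lambda\circ p_s\|_1 .$$
The terms are bounded by the summable family $2\|f_\lambda\|_1$, so the sum tends to $0$ as $t\to s$.

By Proposition \ref{prop:path}, $\alpha_0$ and $\alpha_{\pi/2}$ are cohomologous. That is, there is a Borel map $w:X\times X\to\Lambda$ with
$$w(gx,gy)=c(g,x)\,w(x,y)\,c(g,y)^{-1}.$$
Put $u(x,x',y)=w(x,y)w(x',y)^{-1}$. Then
\begin{equation}\label{eq:u}
u(gx,gx',gy)=c(g,x)\,u(x,x',y)\,c(g,x')^{-1}.
\end{equation}
It follows that the set
$$\{(x,x',y,y')\in X^4:\ u(x,x',y)=u(x,x',y')\}$$
is $G$-invariant. Its section over $(x,x')$ has measure $\sum_\lambda\mu\{y:u(x,x',y)=\lambda\}^2>0$. So the set is conull by Lemma \ref{lem:gap}. By Fubini's theorem there is a point $y_0$ such that, with $\psi(x)=w(x,y_0)$, we have $u(x,x',y)=\psi(x)\psi(x')^{-1}$ almost everywhere. Substituting this in \eqref{eq:u} and rearranging gives
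$$\psi(gx)^{-1}c(g,x)\psi(x)=\psi(gx')^{-1}c(g,x')\psi(x')\qquad\text{for a.e. }(x,x').$$
Thus the left side is a constant $\rho(g)$, and the cocycle identity shows that $\rho$ is a homomorphism.
\end{proof}

\section{Simplicity of the orbit-equivalence relation}\label{sec:simple}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $G$ is countable and preserves $\mu$, and its action is ergodic by Lemma \ref{lem:gap}. Let $\cS\le\cR$ be ergodic, and either normal or of finite index. Write $\cS=\sigma^{-1}(\Lambda_0)$ as in Lemma \ref{lem:index}. Theorem \ref{thm:rigid}, applied to $c(g,x)=\sigma(gx,x)$, gives
$$\sigma(gx,x)=\psi(gx)\rho(g)\psi(x)^{-1}.$$
Choose $\lambda\in\Lambda$ such that $A=\psi^{-1}(\lambda)$ has positive measure, and let
$$H=\{g\in G:\lambda\rho(g)\lambda^{-1}\in\Lambda_0\}.$$
Whenever $x$ and $gx$ both lie in $A$, they are $\cS$-related if and only if $g\in H$. The subgroup $H$ is normal or of finite index in $G$, so by (G1) it is $\{e\}$ or $G$.

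Suppose $H=\{e\}$. Then no two distinct points of $A$ are $\cS$-related. Since $\mu$ is nonatomic, $A$ splits into two sets of positive measure. Their $\cS$-saturations are disjoint, which contradicts the ergodicity of $\cS$.

Hence $H=G$, and $\cS$ agrees with $\cR$ on $A$. By ergodicity, almost every point of $X$ is $\cS$-related to a point of $A$. Therefore $\cS=\cR$.
\end{proof}

\end{document}
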